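\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Soficity of R\"over--Nekrashevych groups]{Absorbing approximations
and soficity of R\"over--Nekrashevych groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define absorbing sofic approximations of a self-similar group and use them
to prove that the R\"over--Nekrashevych group of every amenable self-similar
group is sofic. As a consequence, for each $m\ge1$ there is a simple sofic
group of type $F_{m-1}$ but not of type $F_m$.
\end{abstract}
\maketitle

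\section{Introduction}

Let $G$ be a countable group. A \emph{sofic approximation} of $G$ is a
sequence of nonempty finite sets $M_n$, on each of which every $g\in G$ is
assigned a permutation $a\mapsto ga$, such that for any fixed $g,h$ and
$f\ne1$ in $G$
\begin{equation}\label{eq:sofic}
(gh)a=g(ha),\qquad fa\ne a
\end{equation}
for almost all $a\in M_n$. The words ``almost all'' always refer to a subset
whose relative size tends to $1$ as $n\to\infty$. A group which has a sofic
approximation is called \emph{sofic} \cite{Gr,W}. Amenable groups are sofic,
and so are subgroups of sofic groups.

Let $X=\{1,\dots,d\}$, $d\ge2$, and let $X^\omega$ be the Cantor set of
infinite words over $X$. A countable group $K$ of homeomorphisms of $X^\omega$
is \emph{self-similar} if for every $k\in K$ there are a permutation
$\bar k\in\Sym(X)$ and elements $k|_x\in K$, the \emph{sections} of $k$, with
\begin{equation}\label{eq:selfsim}
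k(xw)=\bar k(x)\,k|_x(w),\qquad x\in X,\ w\in X^\omega .
\end{equation}
A finite set $P$ of finite words is a \emph{code} if every infinite word has
exactly one prefix in $P$. The \emph{R\"over--Nekrashevych group} $V_d(K)$
consists of the homeomorphisms
\begin{equation}\label{eq:table}
g(uw)=\beta(u)\,k_u(w),\qquad u\in P,\ w\in X^\omega ,
\end{equation}
where $\beta\colon P\to Q$ is a bijection between two codes and $k_u\in K$.
For $d=2$ and trivial $K$ this is Thompson's group $V$.

These groups go back to Scott \cite{S1,S2}, R\"over \cite{R} and Nekrashevych
\cite{N1}. Their commutator subgroups are simple, and many of the known
finitely presented infinite simple groups arise in this way. Finitely
presented simple groups have long been test cases for soficity. The first
non-sofic group was announced by OpenAI in 2026 (see \cite{FF}), and groups of
Thompson type are now known to lie on both sides. The Brin--Thompson groups of
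large dimension are not sofic \cite[Theorem~A.1]{FSS}, while Chaudkhari,
Juschenko and Muliarchyk proved that $V$ is sofic \cite{CJM}. They replace the
infinite tree by a random finite directed graph and let a group element rewire
a few edges near the root. An element of a self-similar group may have
nontrivial sections at all vertices of the tree, so it is not described by
such a rewiring. As far as we know, $V_d(K)$ was known to be sofic only when
it embeds in $V$.

We prove that $V_d(K)$ is sofic whenever $K$ is amenable. Nothing is assumed
about the action: it need not be finite-state or contracting, and the number
of nontrivial sections may grow exponentially with the level. We keep the idea
of \cite{CJM} of storing the tree in a finite memory and add two things to it.
First, each vertex carries a tag from a sofic approximation of $K$. An element
of $K$ changes a single tag, and a fixed bijection, supplied by a theorem of
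Elek and Szab\'o \cite{ES}, passes the change to the children when they are
read. Second, the tags decide which memory cell belongs to which child, so
that $K$ can permute subtrees without moving anything in the memory. The case
of non-amenable $K$ is not settled here.

Section~\ref{sec:models} describes the finite models of the tree. Absorbing
approximations are defined in Section~\ref{sec:absorbing}, where they are
constructed for amenable groups. In Section~\ref{sec:main} we combine the two
and give applications.

\section{Finite models of a tree}
\label{sec:models}

\subsection{Tables}

For a code $P$ and $u\in P$, put $P^u=(P\setminus\{u\})\cup uX$. A code
obtained from $P$ by a sequence of such steps is a \emph{refinement} of $P$.
Every code is a refinement of the code $\{\varnothing\}$ consisting of the
empty word, and is refined by $X^N$ for all large $N$.

The data $t=(P,Q,\beta,(k_u)_{u\in P})$ in \eqref{eq:table} are called a
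\emph{table} of $g$, with domain $P$ and range $Q$. By \eqref{eq:selfsim}, for
$u\in P$ the element $g$ also has a table $t^u$ with domain $P^u$ and range
$Q^{\beta(u)}$, whose new entries are
\begin{equation}\label{eq:expansion}
\beta(ux)=\beta(u)\,\bar k_u(x),\qquad k_{ux}=k_u|_x,\qquad x\in X .
\end{equation}
Repeating this operation, one gets the \emph{expansions} of $t$. Any
refinement of $P$ is the domain of an expansion of $t$, and any refinement of
$Q$ is the range of one. A table is determined by its domain and by the
homeomorphism $g$, so any two tables of $g$ have a common expansion.

If the range of a table $t'$ of $g'$ is the domain of a table $t$ of $g$, then
$gg'$ has the table $tt'$ with bijection $\beta\beta'$ and entries
$k_{\beta'(u)}k'_u$. Any two elements have tables which match in this way.

\subsection{States and the merging maps}

Let $M$ and $A$ be nonempty finite sets. A \emph{record} is an element
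\[
r=(a;\alpha_1,\dots,\alpha_d)\in R=M\times A^d .
\]
We call $a$ the \emph{tag} of $r$, the elements $\alpha_j$ its
\emph{addresses}, and $\alpha_1$ its \emph{home}. Fix a bijection
$s\colon R^d\to R^d$ with the following property:
\begin{equation}\label{eq:homes}
\parbox{0.8\textwidth}{if $s(r_1,\dots,r_d)=(r'_1,\dots,r'_d)$, then the homes
of $r'_1,\dots,r'_d$ are the $d$ addresses of $r_1$, in some order.}
\end{equation}

\begin{example}\label{ex:transpose}
If $M$ is a point, then $R^d$ is the set of $d\times d$ matrices over $A$,
with the records as rows. Transposition has property \eqref{eq:homes}. This
choice leads to a variant of the model in \cite{CJM}.
\end{example}

A \emph{state} over a code $P$ consists of records $r_u$, $u\in P$, with
pairwise distinct homes, and a function
\[
\mu\colon A\setminus\{\text{homes of the }r_u\}\to R ,
\]
the \emph{memory}. Denote the set of states by $S_P$ and put
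$S=S_{\{\varnothing\}}$. Counting the choices gives
\begin{equation}\label{eq:count}
|S_P|=|R|^{|A|}\prod_{i=0}^{|P|-1}\Bigl(1-\frac{i}{|A|}\Bigr),
\qquad |S|=|R|^{|A|} .
\end{equation}
No condition is imposed on the tags. Hence, in a uniformly random state, the
tags of the $r_u$ are independent and uniformly distributed in $M$.

For $u\in P$ we define the \emph{merging map} $m_u\colon S_{P^u}\to S_P$.
Given a state over $P^u$, write
\begin{equation}\label{eq:merge}
s^{-1}(r_{u1},\dots,r_{ud})=(z_1,\dots,z_d),\qquad
z_1=(a;\alpha_1,\dots,\alpha_d).
\end{equation}
Replace the records $r_{ux}$ by the single record $r_u=z_1$, and extend the
memory by
\begin{equation}\label{eq:store}
\mu(\alpha_j)=z_j,\qquad j=2,\dots,d .
\end{equation}
By \eqref{eq:homes}, the $\alpha_j$ are the homes of the $r_{ux}$. They are
therefore distinct, and the memory was undefined at each of them. The home of
$r_u$ is $\alpha_1$, so the result is a state over $P$.

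Now let $\zeta$ be a state over a code $W$. Working from $W$ towards the empty
word, assign to each proper prefix $u$ of a word in $W$ the record $r_u=z_1$
given by \eqref{eq:merge}. We write $r_u(\zeta)$ for these records, and also
for the records of $\zeta$ itself.

\begin{proposition}\label{prop:merge}
{\rm(A)} If $W$ refines $P$, then every sequence of merging maps leading from
$S_W$ to $S_P$ has the same composition $m_{PW}$. This map is injective, and
the records of $m_{PW}(\zeta)$ are $r_u(\zeta)$, $u\in P$.

{\rm(B)} Let $\zeta\in S_W$, and let $u\ne v$ be proper prefixes of words in
$W$. Then $r_u(\zeta)$ and $r_v(\zeta)$ have different sets of addresses.
\end{proposition}

\begin{proof}
(A) The words at which one merges depend only on $P$ and $W$. A merging map
does not read the memory. By induction, merging at $u$ always produces the
record $r_u(\zeta)$ and makes the same entries \eqref{eq:store}, and no entry
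is ever overwritten. Thus the result does not depend on the order. From the
image of a state under $m_u$ one reads $z_1=r_u$, and then $z_2,\dots,z_d$ by
\eqref{eq:store}. Applying $s$ and deleting these entries recovers the state.
Hence each $m_u$ is injective.

(B) By \eqref{eq:homes} and induction, the home of any $r_v(\zeta)$ is the
home of $r_w(\zeta)$ for some $w\in W$ which begins with $v$. Consequently the
addresses of $r_u(\zeta)$ are the homes of $d$ records $r_{w_x}(\zeta)$, where
$w_x\in W$ begins with $ux$, $x\in X$. The records of $\zeta$ have distinct
homes, so the set of addresses determines the set $\{w_1,\dots,w_d\}$. Since
$d\ge2$, the word $u$ is the longest common prefix of this set.
\end{proof}

We write $m_P\colon S_P\to S$ for the map $m_{\{\varnothing\}P}$. Part (A)
gives
\begin{equation}\label{eq:functor}
m_W=m_P\,m_{PW},\qquad m_{P^u}=m_P\,m_u .
\end{equation}
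Turning a family of maps like this into actions of Thompson's groups is a
method of Jones \cite{J}, who passes to a direct limit. Here the sets are
finite, and by \eqref{eq:count} the maps are close to bijections when $A$ is
large.

\section{Absorbing approximations}
\label{sec:absorbing}

The permutations and sections of a self-similar group $K$ satisfy
\begin{equation}\label{eq:recursion}
\overline{kl}=\bar k\,\bar l,\qquad (kl)|_x=k|_{\bar l(x)}\,l|_x .
\end{equation}
On an abstract group $K$, any data $\bar k\in\Sym(X)$, $k|_x\in K$ which
satisfy \eqref{eq:recursion} are called a \emph{wreath recursion}. Given a
wreath recursion and a sofic approximation $(M_n)$ of $K$, each $k\in K$
defines a permutation $b\mapsto k*b$ of $M_n^d$ by
\begin{equation}\label{eq:star}
(k*b)_{\bar k(x)}=k|_x\,b_x,\qquad x\in X .
\end{equation}

\begin{definition}\label{def:absorbing}
A sofic approximation $(M_n)$ of $K$ is \emph{absorbing} if
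\begin{itemize}
\item there are maps $\pi_n\colon M_n\to\Sym(X)$ with
$\pi_n(ka)=\bar k\,\pi_n(a)$ for all $k\in K$ and $a\in M_n$;
\item there are bijections $\theta_n\colon M_n^d\to M_n^d$ such that, for each
$k\in K$,
\begin{equation}\label{eq:absorb}
\theta_n(ka_1,a_2,\dots,a_d)=k*\theta_n(a_1,a_2,\dots,a_d)
\end{equation}
for almost all $(a_1,\dots,a_d)\in M_n^d$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:fell}
Take a finite group $K$ with the recursion $d=2$, $\bar k=1$, $k|_x=k$. Let
$M_n=K$ with the action by left translations, and let $\pi_n$ be constant. The
map
\[
\theta(a_1,a_2)=(a_1,a_1a_2)
\]
satisfies \eqref{eq:absorb} everywhere. This is the bijection behind Fell's
absorption principle and the basic solution of the pentagon equation
\cite{BS}. Definition~\ref{def:absorbing} retains only its equivariance.
\end{example}

\begin{example}\label{ex:odometer}
Let $d=2$, and let $K\cong\Z$ be generated by the adding machine
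\[
e(1w)=2w,\qquad e(2w)=1\,e(w).
\]
Take $M_n=\Z/2n\Z$ with $ea=a+1$ and $\pi_n(a)=\bar e^{\,a}$. Then
$e*(b_1,b_2)=(b_2+1,b_1)$. Put
\[
\theta_n(j,c)=e^j*(c,-c),\qquad 0\le j<2n .
\]
The coordinates of $\theta_n(j,c)$ have sum $j$, so $\theta_n$ is a bijection.
Equation \eqref{eq:absorb} holds for $k=e$ unless $j=2n-1$, and for $k=e^i$ it
fails for at most $|i|$ values of $j$. Thus this approximation is absorbing.
\end{example}

\begin{remark}
An error as in Example~\ref{ex:odometer} is unavoidable for infinite
self-similar groups. Suppose that $K$ acts on a finite set $M$ with $|M|\ge2$
and that \eqref{eq:absorb} holds everywhere. If $k$ acts trivially on $M$,
then it acts trivially on $M^d$, so $\bar k=1$ and all its sections act
trivially on $M$. By induction $k$ fixes every word, so $k=1$. Hence $K$ is
finite.
\end{remark}

For amenable groups the bijections $\theta_n$ come from the following
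uniqueness theorem.

\begin{theorem}[{\cite[Theorem~2]{ES}}]\label{thm:ES}
Let $K$ be a countable amenable group with two sofic approximations $(Y_n)$
and $(Y'_n)$ such that $|Y_n|=|Y'_n|\to\infty$. Then there are bijections
$\theta_n\colon Y_n\to Y'_n$ such that, for each $k\in K$, one has
$\theta_n(ky)=k\,\theta_n(y)$ for almost all $y\in Y_n$.
\end{theorem}

In \cite{ES} this is phrased as conjugacy in an ultraproduct of symmetric
groups. Applying that statement along subsequences shows that any finite
subset of $K$ can be intertwined with any prescribed accuracy for all large
$n$, and a diagonal argument gives the form above. The theorem also follows
from the quasi-tiling lemma \cite[Lemma~4.5]{KL}.

\begin{proposition}\label{prop:amenable}
Every amenable self-similar group has an absorbing sofic approximation.
\end{proposition}

\begin{proof}
Choose a sofic approximation $(L_n)$ of $K$ and put
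\[
M_n=L_n\times\Sym(X)\times\{1,\dots,n\},\qquad
k(c,\tau,i)=(kc,\bar k\tau,i),\qquad \pi_n(c,\tau,i)=\tau .
\]
This is a sofic approximation with $|M_n|\to\infty$, and it satisfies the
first condition of Definition~\ref{def:absorbing}.

Acting on the first coordinate makes $(M_n^d)$ a sofic approximation of $K$.
We claim that \eqref{eq:star} defines another one. By \eqref{eq:recursion} and
\eqref{eq:sofic}, we have $(kl)*b=k*(l*b)$ for almost all $b$. Let $k\ne1$. If
$\bar k(x)\ne x$ for some $x$, then $k*b=b$ implies $b_{\bar k(x)}=k|_xb_x$,
which holds on a set of relative size $1/|M_n|$. If $\bar k=1$, then
$k|_x\ne1$ for some $x$ by \eqref{eq:selfsim}, and $k|_xb_x\ne b_x$ for almost
all $b$. This proves the claim.

Theorem~\ref{thm:ES}, applied to these two approximations, gives bijections
satisfying \eqref{eq:absorb}.
\end{proof}

\section{Absorption and soficity}
\label{sec:main}

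Let $(M_n)$ be an absorbing approximation of a self-similar group $K$. We use
the construction of Section~\ref{sec:models} with $M=M_n$ and
$A=\{1,\dots,n\}$, and omit the index $n$. An element $k\in K$ acts on a
record through its tag,
\[
k(a;\alpha_1,\dots,\alpha_d)=(ka;\alpha_1,\dots,\alpha_d),
\]
and formula \eqref{eq:star} then defines a permutation $r\mapsto k*r$ of
$R^d$.

\begin{lemma}\label{le:s}
There is a bijection $s\colon R^d\to R^d$ with property \eqref{eq:homes} such
that
\begin{equation}\label{eq:s-equiv}
s(kr_1,r_2,\dots,r_d)=k*s(r_1,r_2,\dots,r_d)
\end{equation}
whenever $k$ and the tags $a_1,\dots,a_d$ of $r_1,\dots,r_d$ satisfy
\eqref{eq:absorb}. The tags of $s(r_1,\dots,r_d)$ are $\theta(a_1,\dots,a_d)$.
\end{lemma}

\begin{proof}
For $r_i=(a_i;\alpha_{i1},\dots,\alpha_{id})$, put $b=\theta(a_1,\dots,a_d)$
and $\tau=\pi(a_1)$. Define $s(r_1,\dots,r_d)=(r'_1,\dots,r'_d)$ by
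\[
r'_{\tau(j)}=(b_{\tau(j)};\alpha_{1j},\alpha_{2j},\dots,\alpha_{dj}),
\qquad j=1,\dots,d .
\]
From $b$ one recovers the $a_i$, then $\tau$, and then the $\alpha_{ij}$. So
$s$ is a bijection. The homes of the new records are
$\alpha_{11},\dots,\alpha_{1d}$, which is \eqref{eq:homes}.

Replace $r_1$ by $kr_1$ and assume \eqref{eq:absorb}. Then $b$ becomes $k*b$
and $\tau$ becomes $\bar k\tau$. For $x=\tau(j)$, the record in position
$\bar k(x)$ is now
\[
(k|_x\,b_x;\alpha_{1j},\dots,\alpha_{dj})=k|_x\,r'_x ,
\]
and this is \eqref{eq:s-equiv}.
\end{proof}

We can now prove our main statement.

\begin{theorem}\label{thm:main}
Let $K$ be a self-similar group on an alphabet of $d\ge2$ letters.

{\rm(A)} If $K$ has an absorbing sofic approximation, then $V_d(K)$ is sofic.

{\rm(B)} If $K$ is amenable, then $V_d(K)$ is sofic.
\end{theorem}

\begin{proof}
Part (B) follows from (A) and Proposition~\ref{prop:amenable}.

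To prove (A), define the merging maps using the bijection $s$ of
Lemma~\ref{le:s}. For two sequences of maps with the same domains, write
$f\approx f'$ if they agree at almost all points. All codes and tables below
are fixed while $n\to\infty$. By Proposition~\ref{prop:merge} and
\eqref{eq:count}, each $m_P$ is injective and its image contains almost all
points of $S$. Therefore, for maps $f,f'$ defined on $S$,
\begin{equation}\label{eq:cancel}
f\,m_P\approx f'\,m_P\quad\text{implies}\quad f\approx f' .
\end{equation}

A table $t=(P,Q,\beta,(k_u))$ defines a bijection $t_*\colon S_P\to S_Q$. It
leaves the memory unchanged and places the record $k_ur_u$ at the word
$\beta(u)$. The result is a state, because $K$ does not change addresses.
Since $m_P$ and $m_Qt_*$ are injections into the finite set $S$, we can choose
a permutation $\sigma(t)$ of $S$ with
\begin{equation}\label{eq:sigma}
\sigma(t)\,m_P=m_Q\,t_* .
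\end{equation}

\emph{Independence of the table.} Let $u\in P$. We claim that
\begin{equation}\label{eq:square}
t_*\,m_u\approx m_{\beta(u)}\,(t^u)_*
\end{equation}
as maps from $S_{P^u}$ to $S_Q$. Take a state over $P^u$, and put
$r=(r_{u1},\dots,r_{ud})$ and $(z_1,\dots,z_d)=s^{-1}(r)$. The two sides of
\eqref{eq:square} treat the other records and the old memory in the same way.
The left side places $k_uz_1$ at $\beta(u)$ and stores $z_2,\dots,z_d$ at the
last $d-1$ addresses of $z_1$. By \eqref{eq:expansion}, the map $(t^u)_*$
places the tuple $k_u*r$ at the words $\beta(u)1,\dots,\beta(u)d$. If the tags
of $z_1,\dots,z_d$ satisfy \eqref{eq:absorb} for $k=k_u$, then
Lemma~\ref{le:s} gives
\[
s^{-1}(k_u*r)=(k_uz_1,z_2,\dots,z_d).
\]
As $k_uz_1$ and $z_1$ have the same addresses, the right side then produces
the same state as the left side. In a random state the tags of $r$ are uniform
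in $M^d$, and so are the tags of $(z_1,\dots,z_d)$, which are obtained from
them by $\theta^{-1}$. Thus the condition holds for almost all states, and
\eqref{eq:square} follows.

From \eqref{eq:functor}, \eqref{eq:sigma} and \eqref{eq:square} we get
\[
\sigma(t)\,m_{P^u}=m_Q\,t_*\,m_u\approx m_Q\,m_{\beta(u)}\,(t^u)_*
=\sigma(t^u)\,m_{P^u},
\]
so $\sigma(t)\approx\sigma(t^u)$ by \eqref{eq:cancel}. Any two tables $t,t'$
of the same element have a common expansion, and hence
$\sigma(t)\approx\sigma(t')$. For each $g\in V_d(K)$ we fix a table $t$ and
put $\sigma(g)=\sigma(t)$.

\emph{Multiplicativity.} Given $g$ and $g'$, choose a table $t'$ of $g'$ with
domain $P$ and range $Q$, and a table $t$ of $g$ with domain $Q$ and range
$W$. The maps $t_*t'_*$ and $(tt')_*$ place the records
\[
k_{\beta'(u)}(k'_ur_u)\qquad\text{and}\qquad (k_{\beta'(u)}k'_u)r_u ,
\]
respectively, at the word $\beta\beta'(u)$. The tags of the $r_u$ are uniform,
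so $t_*t'_*\approx(tt')_*$ by \eqref{eq:sofic}. It follows that
\[
\sigma(t)\sigma(t')\,m_P=m_W\,t_*t'_*\approx m_W\,(tt')_*=\sigma(tt')\,m_P .
\]
By \eqref{eq:cancel} and the previous step,
$\sigma(g)\sigma(g')\approx\sigma(gg')$.

\emph{Fixed points.} Let $g\ne1$, and let $t=(P,Q,\beta,(k_u))$ be its chosen
table. Take $W=X^N$, where $N$ exceeds the lengths of all words in $P\cup Q$.
Almost every point of $S$ has the form $\xi=m_W(\zeta)$, and then
\[
\sigma(t)\xi=m_Q\,t_*\,m_{PW}(\zeta),\qquad \xi=m_Q\,m_{QW}(\zeta).
\]
Suppose that $\sigma(t)\xi=\xi$. Since $m_Q$ is injective,
Proposition~\ref{prop:merge}(A) gives
\begin{equation}\label{eq:fixed}
r_{\beta(u)}(\zeta)=k_u\,r_u(\zeta),\qquad u\in P .
\end{equation}
The records $r_{\beta(u)}(\zeta)$ and $r_u(\zeta)$ then have the same
addresses. If $\beta(u)\ne u$ for some $u$, this contradicts
Proposition~\ref{prop:merge}(B), so $\sigma(t)$ has no fixed point in the
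image of $m_W$. If $\beta(u)=u$ for all $u$, then $k_u\ne1$ for some $u$,
because $g\ne1$. In this case \eqref{eq:fixed} says that $k_u$ fixes the tag
at $u$ of the state $m_{PW}(\zeta)=m_P^{-1}(\xi)$. By \eqref{eq:sofic}, only
$o(|S_P|)$ states have this property. In both cases $\sigma(g)$ moves almost
all points of $S$.

Thus the permutations $\sigma(g)$ form a sofic approximation of $V_d(K)$.
\end{proof}

Recall that a group is of type $F_m$ if it has a classifying space with finite
$m$-skeleton. Type $F_2$ means finite presentability.

\begin{corollary}\label{cor:finiteness}
For every $m\ge1$ there is a simple sofic group of type $F_{m-1}$ but not of
type $F_m$. In particular, there are infinitely many quasi-isometry classes of
finitely presented simple sofic groups.
\end{corollary}

\begin{proof}
For each $m$, Skipper, Witzel and Zaremsky \cite{SWZ} construct a metabelian
self-similar group $K$ such that the commutator subgroup of $V_d(K)$ is
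simple, of type $F_{m-1}$ and not of type $F_m$. It is sofic by
Theorem~\ref{thm:main}(B). The properties $F_m$ are invariant under
quasi-isometry \cite{A}, so the groups with $m\ge3$ prove the second
assertion.
\end{proof}

\begin{corollary}\label{cor:rational}
Let $f$ be a post-critically finite rational map of degree $d\ge2$ whose Julia
set is not the whole sphere, and let $K$ be its iterated monodromy group with
a standard self-similar action. Then $V_d(K)$ is sofic.
\end{corollary}

\begin{proof}
Matte Bon, Nekrashevych and Zheng proved that $K$ is amenable \cite{MNZ}.
\end{proof}

The groups in Corollary~\ref{cor:rational} are finitely presented \cite{N2}.

\begin{example}\label{ex:affine}
Let $H\le GL(m,\Z)$, and let $K=\Z^m\rtimes H$ act by affine maps on
$\Z_2^m$, where $\Z_2$ is the ring of $2$-adic integers. Binary expansion
identifies $\Z_2^m$ with $X^\omega$ for the alphabet $X=\{0,1\}^m$ of size
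$d=2^m$. If $k(z)=hz+c$ and $hx+c=y+2c'$ with $x,y\in X$ and $c'\in\Z^m$, then
\[
k(x+2w)=y+2(hw+c').
\]
So $K$ is self-similar; this action is due to Scott \cite{S2}. When $h\ne1$,
all iterated sections of $k$ are nontrivial. Theorem~\ref{thm:main} shows that
$V_d(K)$ is sofic for every virtually solvable $H$.

For instance, let $m=2$ and let $H$ be generated by an elementary matrix. Then
$K$ is the Heisenberg group, whose center is distorted. Cyclic subgroups of
$V$ are undistorted \cite{Bl}, so this group $V_4(K)$ does not embed in $V$.
\end{example}

Amenability was used only to produce the bijections $\theta_n$. That step does
not extend as it stands, since the conclusion of Theorem~\ref{thm:ES}
characterizes amenable groups among sofic groups \cite{ES}. We do not know
whether a non-amenable self-similar group can have an absorbing approximation,
nor whether Scott's groups, obtained from Example~\ref{ex:affine} with
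$H=GL(m,\Z)$ and $m\ge2$, are sofic.

\end{document}
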